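\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{theor}{Theorem}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remar}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Boltzmann--Grad limit for the inelastic Lorentz gas:\\ optimal rate, optimal time scale, and inelastic collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We determine the size of the error in the kinetic description of a particle that collides inelastically with Poisson distributed scatterers of radius $\eps$. For every initial probability measure and at every time $t$, the total variation distance to the solution of the inelastic linear Boltzmann equation is bounded by a constant times the initial average of $\min\{1,\eps\log(e+t|v|)\}$ in dimension $d\ge3$. In dimension two a term $\eps|\log\eps|$ has to be added. Both bounds are optimal. In every dimension the equation is therefore valid up to times $\exp(o(1/\eps))$, and no longer. This improves a theorem of Dolmaire and Nota, who obtained the rate $\eps^{1/4}$ on bounded time intervals under an exponential moment assumption. The time scale is limited by inelastic collapse, which we show to occur with positive probability in the forward dynamics. The same mechanism rules out convergence in $L^p$ for $p>d/2$.
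\end{abstract}

\noindent\textbf{Keywords:} Boltzmann--Grad Limit; Lorentz Gas; Inelastic Collisions; Inelastic Collapse; Coupling.

\tableofcontents

\section{Introduction}

The inelastic Lorentz gas is one of the simplest mechanical models of a granular medium. A point particle moves among fixed balls of radius $\eps$, whose centres form a Poisson process in $\R^d$, $d\ge2$. At a collision with normal $\omega$, its velocity $v$ becomes
\begin{equation}\label{eq:kappa}
\kappa_\omega v=v-(1+r)(v\cdot\omega)\omega ,
\end{equation}
where $r\in(0,1)$ is the restitution coefficient. When $\eps\to0$ with mean free path equal to one, the law $f_\eps$ of the particle should approach the solution of the inelastic linear Boltzmann equation
\begin{equation}\label{eq:B}
\partial_tf+v\cdot\nabla_xf=\frac1{C_d}\int_{\mathbb S^{d-1}}\frac{|v\cdot\omega|}{r^2}f(t,x,\kappa_\omega^{-1}v)\dd\omega-|v|f,
\qquad C_d=\int_{\mathbb S^{d-1}}|\omega_1|\dd\omega .
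\end{equation}
One would like to know for which data this holds, with what error, and for how long. We answer the three questions. No assumption on the data is needed. For a particle of initial velocity $v$ and for $t|v|\ge1$, the largest error up to time $t$ is of exact order
\[
\min\{1,\ \eps\log(e+t|v|)\}\quad(d\ge3),\qquad
\min\{1,\ \eps\log(e+t|v|)+\eps|\log\eps|\}\quad(d=2).
\]

\paragraph{State of the art on the elastic Lorentz gas.}
For $r=1$ the kinetic limit is due to Gallavotti \cite{Ga}, Spohn \cite{Sp}, and Boldrighini, Bunimovich and Sinai \cite{BBS}; explicit error estimates are given in \cite{BNPP}. In dimension three, Lutsko and T\'oth \cite{LT} coupled the Lorentz trajectory with a Markovian random flight, so that the two agree up to time $T$ except with probability $O(\eps T)$; see also \cite{To}. They went on to prove an invariance principle for $T=o(\eps^{-2}|\log\eps|^{-2})$, a range extended by Matthies and Winter \cite{MW}. For $d=2$ they indicate that their method reaches $T=o(\eps^{-1}|\log\eps|^{-1})$, which stops short of the first recollision. Logarithmic corrections in the plane have long been known to physicists \cite{LW}.

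\paragraph{The inelastic model.}
The first derivation of \eqref{eq:B} is that of Dolmaire and Nota \cite{DN}, and we know of no later improvement. They assume $\int e^{|v|^p}\dd f_0<\infty$ for some $p>1$, and bound the error on a fixed time interval by $C\eps^{1/4}$. Their estimate involves only the supremum norm of the test function, so it is in effect a total variation estimate. They propose convergence in $L^p$ as the next goal. We show that this fails for $p>d/2$, hence for all $p>1$ in the plane.

The obstruction is inelastic collapse, that is, infinitely many collisions in finite time. For three moving particles it was analysed by Constantin, Grossman and Mungan \cite{CGM}, through a billiard in a wedge, by Zhou and Kadanoff \cite{ZK}, and by Dolmaire and Vel\'azquez \cite{DV}. We transfer their mechanism to the wedge between two overlapping scatterers. This contradicts the almost sure global existence of the forward flow stated in \cite[Proposition 8]{DN}; see Remark \ref{rem:DN}.

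\paragraph{The difficulties concerning the optimal estimate.}
The speed decreases geometrically along collisions, so only about $\log(e+t|v|)$ of them occur before time $t$. For $d\ge3$, this observation and the method of \cite{LT} give the upper bound quickly. For $d=2$ the same argument gives the \emph{product} $\eps|\log\eps|\log(e+t|v|)$, and most of our work goes into replacing it by a sum. We have to follow the particle through many recollisions, in a dimension where the random flight is recurrent. We also have to show that the effects of the most frequent recollisions do not accumulate in time.

\paragraph{Plan of the paper.}
Section \ref{s:model} states the results. Section \ref{s:flight} studies \eqref{eq:B} through its random flight. The upper bounds are proved in Section \ref{s:deriv}, and the collapse and the lower bounds in Section \ref{s:collapse}. Two geometrical lemmas are proved in the appendix.

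\paragraph{Notations.}
The total variation norm is $\|\nu\|=\sup_{|\varphi|\le1}\int\varphi\dd\nu$; for densities it is the $L^1$ norm. Unless stated otherwise, $C,c,\delta$ are positive constants depending only on $d$ and $r$, $a\asymp b$ means $ca\le b\le Ca$, and $\eps$ is small in terms of $d$ and $r$. We write $\E[X;E]=\E[X\one_E]$ and
\[
\Lambda=|\log\eps|,\qquad L=\log(e+t|v|),\qquad
L_\eps=\begin{cases}L&\text{if }d\ge3,\\ L+\Lambda&\text{if }d=2.\end{cases}
\]

\section{Model, main results and strategy}\label{s:model}

\subsection{The model}

The centres of the scatterers form a Poisson process $\mathcal C$ of intensity $\mu$, with
\[
\mu\,\eps^{d-1}|\mathbb B|=1 .
\]
Here $\mathbb B$ is the open unit ball of $\R^{d-1}$, of volume $|\mathbb B|=C_d/2$. As in \cite{DN}, scatterers may overlap. The particle starts from $(x,v)$, moves freely between collisions, and is reflected according to \eqref{eq:kappa}. This defines its position and velocity $T^t(x,v)$ up to a \emph{lifetime} $t_*$. We put $t_*=0$ if $x$ lies in a scatterer. Otherwise $t_*\in(0,\infty]$ is the first time at which the particle touches two scatterers at once or at which collision times accumulate. In the latter case we say that the particle \emph{collapses}.

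\begin{defin}[Microscopic and kinetic solutions]
For a probability measure $f_0$ on $\R^d\times\R^d$, we set
\[
f_\eps(t)(E)=\int\Pb\big(t<t_*,\ T^t(x,v)\in E\big)f_0(\dd x,\dd v).
\]
We denote by $f(t)$ the unique mild solution of \eqref{eq:B} with datum $f_0$ and with values in the probability measures (see Section \ref{ss:flight}).
\end{defin}

\subsection{Main results}

\begin{theor}[Optimal derivation of the inelastic linear Boltzmann equation]\label{th:main}
Let $d\ge2$ and $0<r<1$. There are $\eps_0,c,C>0$, depending only on $d$ and $r$, such that for every $\eps\le\eps_0$, every probability measure $f_0$ and every $t\ge0$,
\begin{equation}\label{eq:main}
c\int\min\{1,\eps L\}\dd f_0\ \le\ \|f_\eps(t)-f(t)\|\ \le\ C\int\min\{1,\eps L_\eps\}\dd f_0 .
\end{equation}
If $f_0$ is carried by a single velocity $v$ and $t|v|\ge1$, then
\begin{equation}\label{eq:sharp}
\sup_{s\le t}\|f_\eps(s)-f(s)\|\asymp\min\{1,\eps L_\eps\}.
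\end{equation}
In particular, for any $f_0$ not carried by $\{v=0\}$ and any times $t_\eps\ge0$, as $\eps\to0$,
\[
\|f_\eps(t_\eps)-f(t_\eps)\|\to0\quad\Longleftrightarrow\quad\eps\log(1+t_\eps)\to0 .
\]
\end{theor}

At a fixed time, a logarithmic moment of $f_0$ thus gives the rate $\eps$ for $d\ge3$ and $\eps|\log\eps|$ for $d=2$.

\begin{theor}[Collapse of the forward dynamics]\label{th:collapse}
Let $d\ge2$ and $0<r<1$.
\begin{enumerate}
\item[(i)] For all $\eps>0$, $t>0$ and $v\ne0$, the particle collapses by time $t$ with positive probability. If $\eps\le\eps_0$ and $t|v|\ge1$, this probability is at least $c\min\{1,\eps L\}$.
\item[(ii)] If $f_0$ is not carried by $\{v=0\}$, then $f_\eps(t)\notin L^p_{\rm loc}(\R^d\times\R^d)$ for all $\eps>0$, $t>0$ and $p>d/2$.
\end{enumerate}
\end{theor}

\begin{remar}[Other conventions]\label{rem:conv}
Conditioning on $t_*>0$, or not, and continuing the motion after $t_*$ by any rule, produces a probability measure $\widetilde f_\eps(t)\ge f_\eps(t)$. Comparing masses gives $\|\widetilde f_\eps-f_\eps\|\le\|f_\eps-f\|$. The upper bounds and Theorem \ref{th:collapse}(ii) therefore hold for $\widetilde f_\eps$. In \cite{DN} the particle is put back at $(x,v)$ when its flow is undefined, and we prove \eqref{eq:sharp} for this convention too. We do not claim the lower bound of order $\eps L$ for arbitrary continuations.
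\end{remar}

\begin{remar}[Two corrections to \cite{DN}]\label{rem:DN}
In \cite{DN} the factor $1/C_d$ is absent from the gain term and the loss term is $C_d|v|f$. Since only a hemisphere can be hit, this corresponds to $\mu\eps^{d-1}=2$, rather than to the value $1$ stated there. With this correction, the two normalisations differ by a change of units.

The proof of \cite[Proposition 8]{DN} bounds by $C\delta^2$ the probability of finding two centres in a shell of thickness $\delta$ around a collision point. That shell depends on the scatterers and always contains the centre just hit, so the Poisson formula does not apply to it. By Theorem \ref{th:collapse}(i) the proposition is false. The convergence statement of \cite{DN} remains true, by Theorem \ref{th:main}.
\end{remar}

\subsection{Strategy of the proof}

\begin{enumerate}
\item We couple the particle with a random flight, following \cite{LT} and the variant in \cite{To}. For $d\ge3$ the two agree up to time $t$ except with probability $C\eps L$.
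\item For $d=2$ we control the particle for up to $c/\eps$ collisions. Few visits to each unit square imply that recollisions are rare, and rare recollisions imply few visits. Bootstraps of this kind appear, for lattice models in higher dimension, in \cite{ES,EGH}.
\item We evaluate the solution of the adjoint equation along the true trajectory. A recollision followed by $h$ further collisions changes it by about $h^{-1/2}$. This settles the case $L\ge\Lambda^{54}$.
\item For $L\le\Lambda^{54}$ we expand to first order in the number of recollisions. The leading term is $O(\eps\Lambda)$ uniformly in time, by a cancellation due to isotropy.
\item Each new scatterer forms a trap with a neighbour with probability at least $c\eps$. This gives the lower bound in \eqref{eq:main}.
\end{enumerate}

\section{Properties of the inelastic linear Boltzmann equation}\label{s:flight}

\subsection{The random flight}\label{ss:flight}

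Let $\dd b$ be the uniform probability on $\mathbb B$. For each unit vector $u$, choose measurably an isometry $O_u:\R^{d-1}\to u^\perp$. The normal at a collision with direction $u$ and impact parameter $b$ is
\[
\omega(u,b)=O_ub-\sqrt{1-|b|^2}\,u .
\]
A \emph{state} is a triple $z=(\tau,x,v)$ with $\tau\ge0$ and $v\ne0$. With $u=v/|v|$, put
\[
\Phi(z;\xi,b)=\big(\tau+\xi/|v|,\ x+\xi u,\ \kappa_{\omega(u,b)}v\big).
\]
Let $(\xi_k,b_k)_{k\ge1}$ be independent, with law $e^{-\xi}\dd\xi\dd b$. The \emph{random flight} is the chain
\[
Z_k=(\tau_k,Y_k,V_k)=\Phi(Z_{k-1};\xi_k,b_k),\qquad Z_0=(0,x,v),
\]
interpolated by free motion. We write $U_k=V_k/|V_k|$ and $\Sigma_k=[Y_{k-1},Y_k]$. A particle with $v=0$ stays at rest.

The flight jumps at rate at most $|v|$, so it does not explode. Its law at time $t$, averaged over $f_0$ and split according to the number of jumps, is the Duhamel series of \eqref{eq:B}. Every non-negative mild solution dominates this series, which has mass one. Hence the series is the only mild solution with values in the probability measures. It is also the solution constructed by duality in \cite[Proposition 2]{DN}.

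A collision multiplies the speed by $\rho(b)=(r^2+(1-r^2)|b|^2)^{1/2}\in[r,1)$, whose mean is $\bar\rho<1$. Fix $t$, and define the \emph{height} of a state with $\tau\le t$ by
\[
h(z)=\log\big(e+(t-\tau)|v|\big).
\]
It starts at $L$ and decreases along trajectories. We have $\Pb(\tau_k\le t)\le\Pb(\xi_k\le t|V_{k-1}|)\le t|v|\bar\rho^{\,k-1}$, so the mean number of $k$ with $\tau_k\le t$ is at most $CL$. By the Markov property at the first index where the height is at most $H$,
\begin{equation}\label{eq:count}
\E\,\#\{k\ge0:\ \tau_k\le t,\ h(Z_k)\le H\}\le CH .
\end{equation}

\begin{lemma}[Law of the directions]\label{l:angle}
The transition density of $(U_k)$ on the sphere depends only on $u\cdot u'$ and is $\asymp|u-u'|^{3-d}$. In particular, a cap of radius $\alpha$ has probability at most $C\alpha^2$ if $d\ge3$, and at most $C\alpha$ if $d=2$.
\end{lemma}

\begin{proof}
Write $|b|=\sin\phi$. The outgoing angle $\phi^+$ with the normal satisfies $\tan\phi^+=r^{-1}\tan\phi$, so that $\dd\phi^+/\dd\phi=r/\rho^2\in[r,1/r]$. The deflection $\Theta=\pi-\phi-\phi^+$ therefore satisfies $|\Theta'|\asymp1$, $\Theta\asymp\cos\phi$ and $\sin\Theta\asymp\sin\phi\cos\phi$. The density of $\phi$ is $(d-1)\sin^{d-2}\phi\cos\phi$. Dividing it by $|\Theta'|\sin^{d-2}\Theta$ gives the claim.
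\end{proof}

When $d=2$, it follows that for $k\ge2$ the density of $Y_k-Y_{k-1}$ given $Y_0,\dots,Y_{k-1}$ is at most $C\mathsf k$, where $\mathsf k(y)=e^{-|y|/2}/|y|$. We shall often use that
\begin{equation}\label{eq:strip}
\int_S\mathsf k(y)\dd y\le Ca|\log a|\qquad\text{for every strip $S$ of width }a\le1/2 .
\end{equation}

\subsection{Returns of the random flight}

A \emph{return of range $a$} occurs when a vertex of the flight is within distance $a$ of a segment of which it is not an endpoint. The returns are the events
\[
\mathcal R_{j,m}(a)=\{\dist(Y_j,\Sigma_{j+m+1})\le a\}\cup\{\dist(Y_{j+m+1},\Sigma_{j+1})\le a\},\qquad j\ge0,\ m\ge1 .
\]
If $U_0$ is uniform, Lemma \ref{l:angle} shows that $(U_0,\dots,U_m)$ and $(-U_m,\dots,-U_0)$ have the same law. The lengths are independent of the directions. So the polygon, up to rigid motions, is \emph{reversible} in law.

\begin{lemma}[Probability of a return]\label{l:return}
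For $0<a\le1/2$,
\[
\E\big[(1+\xi_{j+1}+\xi_{j+m+1})^3;\mathcal R_{j,m}(a)\,\big|\,Z_0,\dots,Z_j\big]\le
\begin{cases}Ca|\log a|&\text{if }d=2,\ m=1,\\ Ca\,m^{-d/2}&\text{otherwise.}\end{cases}
\]
If $d=2$, the variables $a_{ij}=\min\{1,\eps/|Y_i-Y_j|\}$, $i\ne j$, satisfy
\begin{equation}\label{eq:aij}
\E a_{ij}\le C\eps\Lambda,\qquad \E a_{ij}^2\le C\eps,\qquad\text{and}\qquad \E a_{ij}^2\le C\eps^{3/2}\ \text{ if }|i-j|\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
By the Markov property and reversibility, it suffices to take $j=0$, $Y_0=0$, and to treat the event $\dist(0,\Sigma_{m+1})\le a$. At the cost of a constant, we drop the weight and give $\xi_1$ and $\xi_{m+1}$ mean $2$. All lengths then have density at most $e^{-s/2}$. Let $p_m$ be the resulting probability.

For $|\eta|\le1$, integration over the lengths gives
\[
|\E e^{i\eta\cdot Y_m}|\le\E\prod_{k=1}^{m-1}\big(1+(\eta\cdot U_k)^2\big)^{-1/2}\le(1-c|\eta|^2)^{m-1},
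\]
because $\E[(\eta\cdot U_k)^2|U_{k-1}]\ge c|\eta|^2$ by Lemma \ref{l:angle}. Esseen's inequality \cite{Es} states that every random vector satisfies $\sup_y\Pb(|Y-y|\le1)\le C\int_{|\eta|\le1}|\E e^{i\eta\cdot Y}|\dd\eta$. It yields
\begin{equation}\label{eq:anti}
\sup_y\Pb(|Y_m-y|\le1)+\E e^{-|Y_m|/4}\le C(1+m)^{-d/2}.
\end{equation}

The event requires $\xi_{m+1}\ge|Y_m|-a$, and confines $U_m$ to a cap of radius $Ca/|Y_m|$. If $d\ge3$, integration in $\xi_m$ gives
\[
p_m\le C\,\E\big[\min\{1,a/|Y_m|\}^2e^{-|Y_m|/2}\big]\le Ca\,\E e^{-|Y_{m-1}|/2}.
\]
If $d=2$, then $p_1\le C\,\E\min\{1,a/\xi_1\}\le Ca|\log a|$. For $m\ge2$ we use $\mathsf k*\mathsf k(y)\le Ce^{-|y|/4}\log(e+1/|y|)$ and integrate in $\xi_{m-1}$:
\[
p_m\le Ca\,\E\,\mathsf k(Y_m)\le Ca\,\E\,\mathsf k*\mathsf k(Y_{m-1})\le Ca\,\E e^{-|Y_{m-2}|/4}.
\]
We conclude by \eqref{eq:anti}.

For $|i-j|=1$, \eqref{eq:aij} is a direct integration. For $m\ge2$, the same two integrations as above give $\E|Y_m|^{-3/2}\le C\,\E|Y_{m-1}|^{-1/2}\le C$, which implies the remaining cases.
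\end{proof}

In particular, for $n\le1/a$ the polygon $Y_0\dots Y_n$ has a return of range $a$ with probability at most $Cna$ if $d\ge3$, and at most $Cna|\log a|$ if $d=2$.

\subsection{Regularity of the solutions of the adjoint equation in dimension two}

Let $d=2$. We identify $\R^2$ with $\mathbb C$, take $O_ub=ibu$, and write $b=\sin\phi$ with $|\phi|<\pi/2$. A collision multiplies the velocity by
\[
\zeta(\phi)=\tfrac{1-r}2-\tfrac{1+r}2e^{-2i\phi}.
\]
States have an associative product, with unit $(0,0,1)$, and a size:
\[
(\tau,x,v)(\tau',x',v')=\Big(\tau+\frac{\tau'}{|v|},\ x+\frac v{|v|}x',\ vv'\Big),\qquad
|(\tau,x,v)|=1+\log(1+\tau)+|x|+\big|\log|v|\big| .
\]
The flight is the random walk $Z_k=Z_{k-1}(\xi_k,\xi_k,\zeta(\phi_k))$. One checks directly that $|g_1\cdots g_k|\le2\sum|g_i|$. Moreover, if $g=(\tau',x',v')$ and $h(z)\ge4$, then
\begin{equation}\label{eq:height}
\log(1+\tau')+\big|\log|v'|\big|\le h(z)/4\quad\Longrightarrow\quad zg\text{ has time at most $t$, and }h(zg)\ge h(z)/2 .
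\end{equation}
This applies in particular whenever $|g|\le h(z)/4$.

Fix a Borel function $\varphi(x,v)$ with $|\varphi|\le1$. For $\tau\le t$, let $\psi(z)$ be the mean of $\varphi$ at time $t$ for the flight started from $z$. Up to time reversal, this is the solution of the adjoint equation with datum $\varphi$. We set $\psi(z)=0$ for $\tau>t$. Gradients and convolutions are taken in $x$. The couplings in the next lemma are of a classical type; see \cite{Li}.

\begin{lemma}[Smoothing and coupling]\label{l:smooth}
\leavevmode
\begin{enumerate}
\item[(a)] The laws of $(Y_m,V_m)$ started from $(x,v)$ and from $(x',v')$ are at total variation distance at most $C\big(1+|x-x'|+|\log(|v|/|v'|)|\big)/\sqrt m$.
\item[(b)] There is a radial probability density $\chi\in C_c^\infty(\R^2)$ such that the functions $\psi_N=\chi^{*N}*\psi$, $N\ge1$, satisfy
\[
|\psi-\psi_1|\le C/h,\qquad|\nabla\psi_N|\le C/\sqrt h,\qquad|\nabla^2\psi_N|\le C/\max\{N,h\}.
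\]
\item[(c)] Flights $Z$ and $Z'$ started from $(0,0,1)$ and from $g$ can be coupled, with stopping times $K$ and $K'$, so that $(\tau_K,V_K)=(\tau'_{K'},V'_{K'})$ and $\E(|Z_K|+|Z'_{K'}|)^3\le C|g|^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start the flight from $(0,0,1)$, and view $Z_3$ as a function of $(\xi_i,\phi_i)_{i\le3}$. Take $\phi_1=0<\phi_2$. Then $V_0=1$, $V_1=-r$ and $V_2\notin\R$, so $(\tau_3,Y_3)=\sum_i\xi_i|V_{i-1}|^{-1}(1,V_{i-1})$ has rank three in the lengths. The velocity $V_3$ does not depend on the lengths. It has rank two in $(\phi_1,\phi_2)$, because $\zeta'/\zeta$ is imaginary and non-zero at $0$, and has non-zero real part at $\phi_2$. Hence the law of $Z_3$ dominates a multiple of Lebesgue measure on an open set.

Group the steps in blocks of three. By this domination, each block may be declared \emph{smooth} with a fixed positive probability, independently of the others, in such a way that the following holds. In a smooth block the duration, the displacement, the logarithm of the speed ratio and the rotation angle are independent. Their densities are squares of $C_c^\infty$ functions. The displacement is $y_0+\eta$, where $y_0$ is fixed and $\eta$ has a radial density $\chi$.

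Suppose that $N$ blocks are smooth, and condition on all the data of the blocks except the $\eta$'s. The final time and velocity are then fixed. Since $\chi$ is radial, the final position is a fixed point plus a vector of density $\chi^{*N}$. We have
\begin{equation}\label{eq:fisher}
\|\nabla^j\chi^{*N}\|_{L^1}\le CN^{-j/2},\qquad j=1,2 .
\end{equation}
Indeed, $\int F\,\nabla\chi^{*N}=\E[F(\sum\eta_i)\,N^{-1}\sum(\nabla\chi/\chi)(\eta_i)]$, and the terms of the last sum are independent, centred and square integrable. For $j=2$, split the convolution into two halves. The same estimate holds for the logarithm of the speed.

(a) By Lemma \ref{l:angle}, the two directions can be made equal at each step with probability at least $c$. This takes a number of steps with a geometric tail, during which the differences of positions and of logarithmic speeds grow by a bounded amount on average. Afterwards the two laws of $(Y,\log|V|,U)$ are translates of each other in $(Y,\log|V|)$. Except with probability $Ce^{-cm}$, at least $cm$ smooth blocks remain, and \eqref{eq:fisher} applies.

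(b) For small $\delta$, except with probability $Ce^{-ch}$, the first $\lfloor\delta h\rfloor$ blocks end before time $t$, by \eqref{eq:height}, and at least $ch$ of them are smooth. This event does not depend on the $\eta$'s. Thus $\psi(\tau,\cdot,v)=\psi^\sharp+O(e^{-ch})$, where $|\nabla^j\psi^\sharp|\le Ch^{-j/2}$ for $j=1,2$. Convolution with the even function $\chi$ gives the bounds in terms of $h$. The bound $C/N$ follows from \eqref{eq:fisher}.

(c) By Markov's inequality, reducing the speed by a factor $e^D$ takes more than $C(1+D+j)$ steps with probability at most $e^{-j}$.

We first match the velocities. Run the faster flight alone until the ratio of the speeds lies in $[r,1/r]$. By (a), for a fixed $m_0$, the next $m_0$ steps of the two flights can be coupled so that the final velocities agree with probability at least $1/2$. In case of failure the ratio lies in $[r^{m_0+1},r^{-m_0-1}]$, and we start again.

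We then match the times. Let $\lambda$ be the time lag and $V$ the common velocity. Use identical steps until $|\lambda||V|$ is below a small constant, and then identical blocks until a smooth one occurs. In that block, keep all components identical except the durations. Couple these so that the lag vanishes with probability at least $1/2$. In case of failure $|\lambda||V|\le C$, and we start again.

In each stage the number of rounds has a geometric tail, and all rounds but the first have uniformly exponential tails. The first round of the first stage has $D\le|g|$. For the second stage, $D$ is at most a constant times the sizes of the states at the end of the first. Finally $|Z_k|\le C\sum_{i\le k}(1+\xi_i)\le Ck+C\sup_n\sum_{i\le n}(\xi_i-2)$ for $k\ge1$, and the supremum has an exponential tail. The same holds for $Z'$, with $2|g|$ added. The bound on the third moment follows.
\end{proof}

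Part (ii) of the next proposition is the cancellation mentioned in the strategy. Part (i) alone would give $C\sqrt L$ there.

\begin{propo}[Response to a perturbation]\label{p:response}
\leavevmode
\begin{enumerate}
\item[(i)] If $z$ has time at most $t$, then $|\psi(zg)-\psi(z)|\le C|g|/\sqrt{h(z)}$ for every state $g$.
\item[(ii)] If $\varsigma$ is a signed measure on states, with total mass zero and $\int|g|^3\dd|\varsigma|\le1$, then
\[
\sum_{k\ge0}\Big|\E\int\psi(Z_kg)\,\varsigma(\dd g)\Big|\le C .
\]
\end{enumerate}
\end{propo}

\begin{proof}
Use the coupling of Lemma \ref{l:smooth}(c). Put $S=|Z_K|+|Z'_{K'}|$, $h=h(z)$, and let $u$ be the direction of $z$. On $\{S\le h/4\}$, the states $zZ_K$ and $zZ'_{K'}$ have height at least $h/2$, and differ only by the translation $u(Y'_{K'}-Y_K)$. Each of $F=\psi,\psi_N,\nabla\psi_N$ is the mean at time $t$ of a test function bounded by $C$. So the strong Markov property gives
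\begin{equation}\label{eq:stop}
F(zg)-F(z)=\E\big[F(zZ'_{K'})-F(zZ_K);S\le h/4\big]+O\big(\Pb(S>h/4)\big).
\end{equation}
With $F=\psi$ and Lemma \ref{l:smooth}(b), this proves (i).

For (ii), put $e_N(z)=\max\{N,h\}^{-1}+h^{-2}$, and $e_N(z)=0$ if $\tau>t$. With $F=\nabla\psi_N$, \eqref{eq:stop} gives
\begin{equation}\label{eq:grad}
|\nabla\psi_N(zg)-\nabla\psi_N(z)|\le C|g|^2e_N(z).
\end{equation}
Now take $F=\psi_N$, expand to first order at $zZ_K$, and apply \eqref{eq:grad} with $Z_K$ in place of $g$. Since $\E[S;S>h/4]\le C|g|^3h^{-2}$, we get
\[
\psi_N(zg)-\psi_N(z)=\big(u\,\E[Y'_{K'}-Y_K]\big)\cdot\nabla\psi_N(z)+O\big(|g|^3e_N(z)\big).
\]
As $\varsigma$ has mass zero, there is $m\in\mathbb C$, with $|m|\le C$ and independent of $z$, such that
\[
\int\psi_N(zg)\,\varsigma(\dd g)=a(z)+O(e_N(z)),\qquad a(z)=(um)\cdot\nabla\psi_N(z).
\]
By symmetry, $\E[U_{k+1}|Z_k]=\lambda U_k$ with $-1<\lambda<1$. Hence \eqref{eq:grad} gives $\E a(Z_{k+1})=\lambda\E a(Z_k)+O(\E e_N(Z_k))$. Solving this recursion, we obtain for any initial state and any $n\le\infty$
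\begin{equation}\label{eq:resp}
\sum_{k<n}\Big|\E\int\psi_N(Z_kg)\,\varsigma(\dd g)\Big|\le C+C\sum_{k<n}\E e_N(Z_k).
\end{equation}

Let $k_1=3\lfloor\delta L\rfloor$, with $\delta$ small. For $k<k_1$, \eqref{eq:height} shows that $h(Z_k)\ge L/2$ except with probability $Ce^{-cL}$. Thus $\E e_1(Z_k)\le C/L$. Also $|\psi-\psi_1|(zg)\le C|g|/h(z)$. So the terms $k<k_1$ contribute $O(1)$, by \eqref{eq:resp} with $N=1$.

For $k\ge k_1$, let $N$ be the number of smooth blocks among the first $k_1/3$. Condition on these blocks, except for their $\eta$'s. Averaging over the $\eta$'s replaces $\psi$ by $\psi_N$. If $N\ge1$, the remaining terms contribute at most $C+CL/N$, by \eqref{eq:resp} and \eqref{eq:count}. If $N=0$ they contribute at most $CL$, by \eqref{eq:count}. Since $N$ is binomial, $\E[L/(1+N)]\le C$.
\end{proof}

\section{Rigorous derivation of the inelastic linear Boltzmann equation}\label{s:deriv}

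We prove the upper bound in \eqref{eq:main}. By linearity we may take $f_0=\delta_{(x,v)}$. The point $x$ is covered by a scatterer with probability $\asymp\eps$. In this section we condition on the complementary event, and assume $v\ne0$.

\subsection{Coupling with the random flight}\label{ss:coupling}

Let $c_1,c_2,\dots$ be the centres of the distinct scatterers, in the order in which they are first hit. Let $z_k=(t_k,x_k,v_k)$ be the state just after the first collision with $c_k$, with $z_0=(0,x,v)$ and $u_k=v_k/|v_k|$. \emph{Step $k$} is the part of the trajectory from $z_{k-1}$ to $z_k$. It may contain recollisions with earlier scatterers. Let $\mathcal T_k$ be the closed $\eps$-neighbourhood of the path up to $x_k$. Let $\Gamma_k(s)$ be the trajectory issued from $z_k$ in the presence of $c_1,\dots,c_k$ only, parametrised by length, for as long as it is defined.

Given points $y_1,\dots,y_k$ of $\mathcal C$, we have $(c_i)_{i\le k}=(y_i)_{i\le k}$ exactly when the trajectory among the $y_i$ alone meets them in this order, and its tube contains no other centre. By the multivariate Mecke equation \cite[Theorem 4.4]{LP}, given $c_1,\dots,c_k$, the other centres therefore form a Poisson process of intensity $\mu$ outside $\mathcal T_k$.

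On a straight piece of $\Gamma_k$, the map
\[
(s,b)\mapsto\Gamma_k(s)-\eps\,\omega(\Gamma_k'(s),b)
\]
has Jacobian $\eps^{d-1}$ for Lebesgue measure, so it carries $\dd s\dd b$ to $\mu\dd y$. Let $\mathcal A_k$ be the set of $(s,b)$ whose image is at distance more than $\eps$ from every point of the path that precedes $\Gamma_k(s)$. Up to null sets, $\mathcal A_k$ parametrises bijectively, by their first contact, the centres outside $\mathcal T_k$ that $\Gamma_k$ would touch. If $c_k$ does not exist, we put $\mathcal A_k=\emptyset$.

Take independent Poisson processes $\Pi_1,\Pi_2,\dots$ of intensity $\dd s\dd b$ on $\R_+\times\mathbb B$, independent of $\mathcal C$. Let $\F_k$ be generated by $(c_j,\Pi_j)_{j\le k}$. The \emph{proposals} of step $k+1$ are the points of $\mathcal A_k$ that correspond to points of $\mathcal C$, together with the points of $\Pi_{k+1}$ outside $\mathcal A_k$. We order them by $s$. The following facts are immediate.
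\begin{itemize}
\item Given $\F_k$, the proposals form a Poisson process of intensity $\dd s\dd b$ on $\R_+\times\mathbb B$.
\item The first proposal $(\xi_{k+1},b_{k+1})$ is $\F_{k+1}$-measurable. So these variables are independent, and define a random flight $(Z_k)$ started from $z_0$.
\item Almost surely, $c_{k+1}$ is given by the first proposal $(s_{k+1},\beta_{k+1})$ in $\mathcal A_k$, if there is one. We call it \emph{accepted}, and the earlier ones \emph{rejected}. Given $\F_k$ and $\Pi_{k+1}$, its law is at most $\dd s\dd b$.
\end{itemize}
A proposal can be rejected only at a point within $2\eps$ of an earlier segment of the path. A step is \emph{plain} if it has no recollision and its first proposal is accepted. If step $k+1$ is plain, it is straight and ends at
\[
\hat z_{k+1}=\Phi(z_k;\xi_{k+1},b_{k+1}).
\]
Let $\mathcal E_k$ be the event that the first $k$ steps are plain. On $\mathcal E_k$ the particle follows the flight up to $Z_k$. Each scatterer lies within $2\eps$ of its point of first collision, and cannot be hit twice in a row. By induction,
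\begin{equation}\label{eq:plain}
\mathcal E_k\text{ holds whenever $Y_0\dots Y_k$ has no return of range }2\eps .
\end{equation}

\begin{proof}[Proof of the upper bound for $d\ge3$]
By \eqref{eq:plain}, the particle and the flight agree on $[0,t]$ unless $\mathcal R_{j,m}(2\eps)$ occurs for some $m$ and some $j$ with $\tau_j\le t$. By Lemma \ref{l:return} and \eqref{eq:count}, this has probability at most
\[
C\eps\sum_{m\ge1}m^{-d/2}\sum_{j\ge0}\Pb(\tau_j\le t)\le C\eps L .\qedhere
\]
\end{proof}

\subsection{Dimension two: control of the trajectory beyond recollisions}

In the rest of this section $d=2$. The next lemma expresses the familiar dispersion by convex scatterers, used for a related purpose in \cite{MW}. It is proved in the appendix. Put $A=25/r$.

\begin{lemma}[Expansion along recollisions]\label{l:expand}
Fix points $x_1,\dots,x_k$ at mutual distances at least $A\eps$, centres $c_i$ with $|c_i-x_i|=\eps$ for $i<k$, and a unit vector $u$. For $|\phi|<\pi/2$, let $c_k=x_k-\eps\,\omega(u,\sin\phi)$, and reflect a particle of direction $u$ on this disc at $x_k$. Let $i_0=k,i_1,\dots,i_j$ be indices, consecutive ones being distinct, and put $\ell_m=|x_{i_m}-x_{i_{m-1}}|/\eps$.

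Up to finitely many points, the set of $\phi$ for which the next $j$ collisions are with $c_{i_1},\dots,c_{i_j}$ is covered by $2^j$ intervals. On each of them, the angle of the final direction is given by a monotone function $\theta_j(\phi)$ that varies by at most $5\pi/2$ and satisfies $|\theta_j'|\ge\prod_{m=1}^j(\ell_m/4)$.
\end{lemma}

Set $R=\Lambda^5$, $M=\lceil\Lambda^2\rceil$ and $\varpi=\eps\Lambda^{22}$. Let $\sigma$ be the first $k\ge1$ such that $k>1/\eps$ or one of the following conditions fails.
\begin{enumerate}
\item[(G1)] The centre $c_k$ exists, and $s_k\le R$.
\item[(G2)] The points $x_1,\dots,x_k$ are at mutual distances at least $A\eps$.
\item[(G3)] No three of them form a set of diameter at most $2\eps^{2/3}$.
\item[(G4)] No unit lattice square contains more than $\Lambda^3$ of the points $x_0,\dots,x_k$.
\item[(G5)] The trajectory $\Gamma_k$ has fewer than $M$ collisions on $(0,R]$.
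\end{enumerate}
This is a stopping time, and it does not depend on the $\Pi_j$. On $\{\sigma>k-1\}$, any disc of radius $4R$ contains at most $C\Lambda^{13}$ of the points $x_0,\dots,x_{k-1}$. On the same event, (G5) gives, for every point $y$ and every $a>0$,
\begin{equation}\label{eq:ball}
\Pb\big(s_k\le R,\ |x_k-y|\le a\,\big|\,\F_{k-1}\big)\le2Ma .
\end{equation}

Let $\mathcal H_k$ be the event that the segment $x_k+[0,R]u_k$ passes within $A\eps$ of one of $x_1,\dots,x_{k-1}$. Let $J_k$ be the set of $s\in[0,R]$ such that $x_k+su_k$ is within $10\eps$ of the path up to $x_k$. Define
\[
\mathcal I_{k+1}=\mathcal H_k\cup\{\Pi_{k+1}\text{ has a point in }J_k\times\mathbb B\}.
\]
On $\{\sigma>k+1\}\setminus\mathcal I_{k+1}$, step $k+1$ is plain. Note that $\Pb(\mathcal I_1)\le10\eps$.

\begin{lemma}[Most steps are plain]\label{l:irr}
For $k\ge1$, we have $\E[\one_{\mathcal H_k}+|J_k|;\sigma>k\,|\,\F_{k-1},\Pi_k]\le\varpi$. Consequently $\Pb(\mathcal I_{k+1},\sigma>k\,|\,\F_{k-1},\Pi_k)\le\varpi$.
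\end{lemma}

\begin{proof}
The pair $(s_k,u_k)$ has a bounded conditional density, and the path up to $x_k$ depends on it only through $s_k$. Each of the $C\Lambda^{13}$ relevant points $x_i$ contributes to the probability of $\mathcal H_k$ at most
\[
C\int_0^R\min\{1,\eps/|\Gamma_{k-1}(s)-x_i|\}\dd s\le CM\eps\Lambda .
\]
For fixed $s_k\le R$, at most $C\Lambda^{13}M$ segments are relevant to $J_k$. In polar coordinates, each contributes at most $C\eps\Lambda$ to the integral of $|J_k|$ over $u_k$. After integration in $s_k$, the total is at most $C\eps\Lambda^{21}$.
\end{proof}

\begin{propo}[A priori estimate]\label{p:sigma}
For $1\le n\le1/\eps$, we have $\Pb(\sigma\le n)\le C\eps n$.
\end{propo}

\begin{proof}
We distinguish cases according to the first condition in the list that fails at $k=\sigma$. All the paths considered stay in $B(x,\eps^{-2})$.

\emph{Failure of (G1).} The particle then follows $\Gamma_{k-1}$ for a length $R$, so it makes a free flight of length at least $R/M\ge\Lambda^2$. Move the ends of this flight to a grid of mesh $\eps/4$. We obtain one of $C\eps^{-12}$ fixed segments, whose $\eps/2$-neighbourhood contains no centre. The probability is at most $C\eps^{-12}e^{-c\Lambda^2}\le\eps$.

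\emph{Failure of (G2).} Outside $\mathcal H_{k-1}$ this requires $s_k<A\eps$, which has probability at most $A\eps$. On $\mathcal H_{k-1}$, Lemma \ref{l:irr} and \eqref{eq:ball} give the bound $C\varpi\Lambda^{15}\eps$. The sum over $k\le n$ is at most $C\eps n$.

\emph{Failure of (G3).} There are $i<j<k$ such that $x_i$ and $x_k$ are within $2\eps^{2/3}$ of $x_j$. For fixed $j$, the existence of $i$ has probability at most $C\Lambda^{15}\eps^{2/3}$, by \eqref{eq:ball}. At most $C\Lambda^{13}$ indices $k\le\sigma$ satisfy $|x_{k-1}-x_j|\le2R$. So, given $\F_j$, the existence of $k$ obeys the same bound. The total is at most $Cn\Lambda^{30}\eps^{4/3}$.

\emph{Failure of (G5).} Fix $\F_{k-1}$ and $s_k$, which determine (G1)--(G4). Only $C\Lambda^{13}$ discs can be reached. By (G2) and (G3), for each of them the sum over the others satisfies
\[
\sum_{j\ne i}\frac{8\eps}{|x_i-x_j|}\le\frac8A+C\Lambda^{13}\eps^{1/3}\le\frac12 .
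\]
By Lemma \ref{l:expand}, a given sequence of $M$ collisions occurs on a set of $\phi$ of measure at most $C\prod_m(8/\ell_m)$. Summing over the sequences and integrating in $s_k$ gives $CR\,2^{-M}\le\eps$ for each $k$.

\emph{Failure of (G4).} For a unit square $Q$, let $G(z)=\sum_{i\ge0}(1-\eps)^i\,\Pb_z(Y_i\in Q)$, where the flight starts from $z$. This function depends only on position and direction, and $G\le C\Lambda$ by \eqref{eq:anti}. For $k<\sigma$,
\[
\one_Q(x_k)=G(z_k)-(1-\eps)\,\E[G(\hat z_{k+1})|\F_k].
\]
We sum this identity and use $\sigma\le1+1/\eps$. On $\{\sigma>j\}$ we find
\begin{equation}\label{eq:green}
\E\Big[\sum_{j\le k<\sigma}\one_Q(x_k)\,\Big|\,\F_j\Big]\le C\Lambda+\E\Big[\sum_{j+2\le k<\sigma}\one_{\mathcal I_k}|G(z_k)-G(\hat z_k)|\,\Big|\,\F_j\Big].
\end{equation}
The positions of $z_k$ and $\hat z_k$ are within $2R$ of $x_{k-2}$. Suppose that $\dist(x_{k-2},Q)\ge\eps^{-1/4}$, and let $m=\lfloor\eps^{-1/5}\rfloor$. The first $m$ terms of $G$ then sum to at most $\eps$ at both states. By Lemma \ref{l:smooth}(a), the two remainders differ by at most $C\Lambda R/\sqrt m$. So $|G(z_k)-G(\hat z_k)|\le\eps^{1/11}$. By (G4), at most $C\Lambda^3\eps^{-1/2}$ indices $k<\sigma$ have $\dist(x_{k-2},Q)<\eps^{-1/4}$. By Lemma \ref{l:irr}, the last term of \eqref{eq:green} is therefore at most
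\[
C\varpi\big(\eps^{-10/11}+\Lambda^4\eps^{-1/2}\big)\le1 .
\]
The left side of \eqref{eq:green} is thus at most $C\Lambda$ for every $j$, hence also at stopping times. We apply Markov's inequality repeatedly, as in Khas'minskii's lemma. The number of $k<\sigma$ with $x_k\in Q$ then exceeds $Ci\Lambda$ with probability at most $2^{-i}$. Failure of (G4) requires this number to be at least $\Lambda^3-1$ for one of $C\eps^{-4}$ squares. This has probability at most $C\eps^{-4}e^{-c\Lambda^2}\le\eps$.
\end{proof}

\subsection{Comparison with the solution of the adjoint equation}

The true particle cools like the flight. Indeed, the speed never increases, so Lemma \ref{l:irr} gives
\[
\E\big[|v_{k+1}|;\sigma>k+1\,\big|\,\F_{k-1}\big]\le(\bar\rho+\varpi)|v_{k-1}|\one_{\{\sigma>k-1\}} .
\]
For $k>j$, the inequality $t_k\le t$ forces $s_k\le(t-t_j)|v_{k-1}|$. Hence $\Pb(\sigma>k,\,t_k\le t\,|\,\F_j)\le Ce^{h(z_j)-c(k-j)}$. As in \eqref{eq:count}, we deduce
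\begin{equation}\label{eq:count2}
\E\,\#\{k<\sigma:\ t_k\le t,\ h(z_k)\le H\}\le CH .
\end{equation}
Fix $n=\lceil C_0(L+\Lambda)\rceil$, with $C_0\ge1$ so large that $\Pb(\sigma>n,\,t_n\le t)\le\eps$. Our goal is an error $O(\eps n)$, so we may assume $n\le1/\eps$.

Fix $|\varphi|\le1$ and the associated function $\psi$. Consider a step that starts no later than $t$. If it also ends no later than $t$, its \emph{value} is $\psi$ at its final state. Otherwise its value is $\varphi$ at the position and velocity it has at time $t$. Suppose that the step ends at $zg$, where $z$ has time at most $t$. By Proposition \ref{p:response}(i) and \eqref{eq:height},
\begin{equation}\label{eq:value}
|\text{value}-\psi(z)|\le C|g|/\sqrt{h(z)} .
\end{equation}

Let $W_{k+1}$ be the value of step $k+1$, and $\widehat W_{k+1}$ that of the straight step from $z_k$ to $\hat z_{k+1}$. Put $W_0=\psi(z_0)=\int\varphi\dd f(t)$. By the Markov property of the flight, $\E[\widehat W_{k+1}|\F_k]=W_k$ on $\{\sigma>k,\,t_k\le t\}$. Let $\nu$ be the minimum of $\sigma$, $n$, and the first $k$ with $t_k>t$. Then $\sum_{k<\nu}(\widehat W_{k+1}-W_k)$ has mean zero. By Proposition \ref{p:sigma}, except with probability $C\eps n$, we have $\nu<\sigma$, $t<t_*$ and $W_\nu=\varphi(T^t(x,v))$. Telescoping gives
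\begin{equation}\label{eq:tele}
\int\varphi\dd\big(f_\eps(t)-f(t)\big)=\Delta+O(\eps n),\qquad
\Delta=\sum_{k<n}\E\big[W_{k+1}-\widehat W_{k+1};\ \sigma>k+1,\ t_k\le t\big].
\end{equation}

\begin{proof}[Proof of the upper bound for $d=2$ and $L\ge\Lambda^{54}$]
The $k$-th term of $\Delta$ is carried by $\mathcal I_{k+1}$. The term $k=0$ is $O(\eps)$. For $k\ge1$, (G1) and (G5) show that $z_{k+1}$ and $\hat z_{k+1}$ are both of the form $z_{k-1}g$ with $|g|\le CR$. By \eqref{eq:value}, Lemma \ref{l:irr} and \eqref{eq:count2},
\[
|\Delta|\le C\eps+C\varpi R\ \E\sum_{k<\sigma,\ t_k\le t}h(z_k)^{-1/2}\le C\eps\Lambda^{27}\sqrt L\le C\eps L .\qedhere
\]
\end{proof}

\subsection{First order analysis of the recollisions}

We now assume $L\le\Lambda^{54}$, so that $\Lambda\le n\le C\Lambda^{54}$. Powers of $n$ and $\Lambda$ are then absorbed by any positive power of $\eps$.

Fix $3\le k<n$. Write $(\xi,b)=(\xi_{k+1},b_{k+1})$ and $(\xi',b')$ for the first two proposals of step $k+1$. We define a \emph{local step} from $Z_k$, which remembers only the segment $\Sigma_k$ and the disc of centre $Y_{k-1}-\eps\,\omega(U_{k-2},b_{k-1})$.
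\begin{itemize}
\item If $\Sigma_{k+1}$ meets this disc, the particle is reflected on it, goes straight until it has covered a total length $\xi$, and scatters with parameter $b$.
\item If not, and if the centre $Y_{k+1}-\eps\,\omega(U_k,b)$ is within $\eps$ of $\Sigma_k$, the particle goes straight to $\Phi(Z_k;\xi',b')$.
\item Otherwise it goes straight to $Z_{k+1}$.
\end{itemize}
Let $\mathcal D_k\subset\mathcal R_{k-1,1}(2\eps)$ be the union of the first two cases.

\begin{lemma}[Double defects are negligible]\label{l:double}
Each of the following events has probability at most $C\eps$.
\begin{enumerate}
\item[(a)] The event $\mathcal E_k\cap\{\sigma>k+1\}$ holds, and step $k+1$ has at least two defects, a defect being a recollision or a rejected proposal.
\item[(b)] The event $\mathcal D_k\setminus\mathcal E_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be generated by $Z_0,\dots,Z_{k-1}$ and $\xi_k$. It determines $Y_0,\dots,Y_k$ and the first $k-1$ discs of the flight, and it is independent of $b_k$. On $\mathcal E_k$ the past of the particle is that of the flight, so all the probabilities can be computed for the flight.

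\emph{(a), when the first defect is a recollision.} Let $i<k$ be the disc that is hit. By Lemma \ref{l:expand} with $j=1$, given $\mathcal G$, the reflected angle $\theta$ has density at most $Ca_{ik}$ on this event. A second recollision, with the disc $j\ne i$, confines $\theta$ to an arc of length $Ca_{ij}$. Suppose instead that the next defect is a rejection, at distance $s$ after the reflection. Then the point at distance $s$ from $Y_i$ in the direction $\theta$ is within $6\eps$ of one of $k+1$ lines: those that carry $\Sigma_1,\dots,\Sigma_k$, and the line $Y_kY_i$. The conditional density of $s$ is at most $e^{-s}$, so \eqref{eq:strip} applies. The probability is therefore at most
\[
C\sum_{1\le i<k}\E\Big[a_{ik}\Big(n\eps\Lambda+\sum_{1\le j\le k,\ j\ne i}a_{ij}\Big)\Big].
\]
We use \eqref{eq:aij} and the Cauchy--Schwarz inequality. The two products with $i=k-1$ and $|i-j|=1$ have mean $O(\eps)$, and every other term is $O(\eps^{5/4})$.

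\emph{(a), when the first defect is a rejection.} Put
\[
\alpha_j=\int_0^Re^{-s/2}\one_{\{\dist(Y_k+sU_k,\Sigma_j)\le2\eps\}}\dd s,\qquad\alpha=\sum_{j=1}^k\alpha_j .
\]
Let $B_i$ be the event that $Y_k+[0,R]U_k$ passes within $2\eps$ of $Y_i$, and let $B=\bigcup_{i<k}B_i$. The density of $(\xi,\xi')$ is at most $e^{-(\xi+\xi')/2}$. So the probability of a rejection followed by a second defect is at most $2\,\E[\alpha\min\{1,\alpha+\one_B\}]$. By \eqref{eq:strip} and \eqref{eq:aij}, both $\E[\alpha|\mathcal G]$ and $\Pb(B)$ are at most $Cn\eps\Lambda$.

Let $P\in\mathcal G$ be the event that $Y_k$ is at distance more than $\eps^{1/4}$ from the lines carrying $\Sigma_1,\dots,\Sigma_{k-1}$, and that $Y_0,\dots,Y_{k-2}$ are at distance more than $\eps^{1/4}$ from the line carrying $\Sigma_k$. By \eqref{eq:strip} and reversibility, $\Pb(P^c)\le Cn\eps^{1/4}\Lambda$. Hence $\E[\alpha;P^c]\le\eps$.

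Suppose that $P$ holds. If $j<k$ and $\alpha_j>0$, the sine of the angle between $U_k$ and $\Sigma_j$ is at least $\eps^{1/4}/(2R)$. So $\alpha_j\le\sqrt\eps$. For the same reason, $\alpha_k\le\sqrt\eps$ on $B_i$ if $i\le k-2$. Therefore, on $P$,
\[
\alpha(\alpha+\one_B)\le\alpha_k^2+\alpha_k\one_{B_{k-1}}+2n\sqrt\eps\,(\alpha+\one_B).
\]
The last term has mean at most $\eps$. Since $\alpha_k\le C\min\{1,\eps/|U_k\wedge U_{k-1}|\}$, we have $\E\alpha_k^2\le C\eps$. Finally $\alpha_k\le\xi_k+2\eps$ and $\Pb(B_{k-1}|\mathcal G)\le C\min\{1,\eps/\xi_k\}$, so $\E[\alpha_k;B_{k-1}]\le C\eps$.

\emph{(b).} Let $a=\min\{1,\eps/\xi_k\}$. By Lemma \ref{l:angle} and \eqref{eq:strip}, $\Pb(\mathcal D_k|\mathcal G)\le C(a+\eps\Lambda)$. By \eqref{eq:plain}, $\mathcal E_k^c$ is contained in the event $\mathcal N\in\mathcal G$ that $Y_0\dots Y_k$ has a return of range $2\eps$. As $\Pb(\mathcal N)\le Cn\eps\Lambda$, it remains to bound $\E[a;\mathcal N,\,\xi_k<\sqrt\eps]$.

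On this event, either $Y_0\dots Y_{k-1}$ has a return of range $2\sqrt\eps$, or $\dist(Y_k,\Sigma_{k-1})\le2\eps$. The first possibility is independent of $\xi_k$, and contributes at most $Cn\sqrt\eps\,\Lambda\cdot\eps\Lambda$. The second has probability at most $Ca$ given $\xi_k$, and contributes at most $C\,\E a^2\le C\eps$.
\end{proof}

\begin{proof}[Proof of the upper bound for $d=2$ and $L\le\Lambda^{54}$]
We show that $|\Delta|\le C\eps n$ in \eqref{eq:tele}. The terms $k\le2$ are each at most $2\Pb(\mathcal E_3^c)\le C\eps\Lambda$, so we consider $3\le k<n$.

\emph{Reduction to the first defect.} For $j\le k$, the event $\mathcal I_j$ is determined by $\F_{k-1}$ and $\Pi_k$. Lemma \ref{l:irr} thus gives $\Pb(\mathcal I_j,\mathcal I_{k+1},\sigma>k)\le\varpi^2$. Restricting the $k$-th term of $\Delta$ to $\mathcal E_k$, for all $k$, costs at most $2n^2\varpi^2\le\eps$. On $\mathcal E_k$ we have $z_k=Z_k$. From now on, $\widehat W_{k+1}$ denotes the value of the flight step from $Z_k$ to $Z_{k+1}$.

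\emph{Replacement by the local step.} Let $\widetilde W_{k+1}$ be the value of the local step. We discard the events of Lemma \ref{l:double}(a), at a total cost $C\eps n$. On $\mathcal E_k\cap\{\sigma>k+1\}$, the true step is then the local one, unless $\mathcal R_{j,m}(2\eps)$ occurs with $j+m=k$ and $m\ge2$. In that case \eqref{eq:value} gives
\[
|W_{k+1}-\widetilde W_{k+1}|\le C(1+\xi')/\sqrt{h(Z_k)} .
\]
Since $\xi'-\xi$ is an independent exponential variable, Lemma \ref{l:return} gives
\[
\E\big[1+\xi';\mathcal R_{j,m}(2\eps)\,\big|\,Z_0,\dots,Z_j\big]\le C\eps/m .
\]
Write $h_j=h(Z_j)$. If $h_j\ge\sqrt n$ and $m\le\delta h_j$, then (G1) and \eqref{eq:height} give $h(Z_k)\ge h_j/2$. In the other cases we only use $h(Z_k)\ge1$; the sum of $1/m$ over those $m\le n$ is at most $C+2\log(n/h_j)$. The cost of the replacement is thus at most
\[
C\eps\ \E\sum_{j:\ \tau_j\le t}\Big(\frac{\log n}{\sqrt{h_j}}+1+\log\frac n{h_j}\Big)\le C\eps\big(\sqrt n\log n+n\big)\le C\eps n ,
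\]
by \eqref{eq:count} and $h_j\le L\le n$.

\emph{Removal of the constraints.} The difference $\widetilde W_{k+1}-\widehat W_{k+1}$ vanishes outside $\mathcal D_k$. The events $\mathcal E_k\cap\mathcal D_k\subset\mathcal E_k\setminus\mathcal E_{k+1}$ are disjoint. So dropping the condition $\sigma>k+1$ costs at most $2\Pb(\sigma\le n)\le C\eps n$. Dropping $\mathcal E_k$ costs at most $C\eps n$, by Lemma \ref{l:double}(b). Hence
\[
\Delta=\sum_{3\le k<n}\E\big[\widetilde W_{k+1}-\widehat W_{k+1};\ \mathcal D_k,\ \tau_k\le t\big]+O(\eps n).
\]

\emph{The cancellation.} Write the final states of the local step and of the flight step as $Z_{k-2}\tilde g$ and $Z_{k-2}\hat g$. The triple $(\tilde g,\hat g,\one_{\mathcal D_k})$ is independent of $Z_{k-2}$, and its law does not depend on $k$. By Lemma \ref{l:return},
\[
\E\big[|\tilde g|^3+|\hat g|^3;\mathcal D_k\big]\le C\eps\Lambda .
\]
Let $\varsigma=\Pb(\tilde g\in\cdot\,,\mathcal D_k)-\Pb(\hat g\in\cdot\,,\mathcal D_k)$, a signed measure of mass zero. If $\tau_{k-2}\le t$, both steps end by time $t$ unless $|\tilde g|+|\hat g|>h_{k-2}/4$. So the $k$-th term above equals
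\[
\E\int\psi(Z_{k-2}g)\,\varsigma(\dd g)+O\big(\eps\Lambda\,\E[h_{k-2}^{-3};\tau_{k-2}\le t]\big).
\]
By Proposition \ref{p:response}(ii) and \eqref{eq:count}, the sum over $k$ is $O(\eps\Lambda)$. This completes the proof of the upper bound in \eqref{eq:main}.
\end{proof}

\section{Collapse of the particle system and optimality}\label{s:collapse}

\subsection{Traps formed by two scatterers}

In the next lemma the radius and the initial speed are $1$. The particle arrives at the origin along the half-line $-\R_+u$, and hits the ball centred at $-\omega$, where $\omega=\omega(u,b)$. A second ball is centred at $y$. Put
\[
\gamma=\tfrac12|y+\omega|^2-1,\qquad J=|u\wedge\omega\wedge y|,\qquad\gamma_c=\frac{2\sqrt r}{1+r}<1 ,
\]
with $J=0$ if $d=2$. For $\gamma_c<\gamma<1$ the balls overlap, and the polynomial $\lambda^2-(1+r)\gamma\lambda+r$ has roots $\lambda_-<\sqrt r<\lambda_+<1$. Both tend to $\sqrt r$ as $\gamma\to\gamma_c$. As $\gamma\to1$ they tend to $r$ and $1$, so that $\lambda_-<\lambda_+^2$ for $\gamma$ near $1$. This is the analogue of the stability condition of \cite{ZK}.

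\begin{lemma}[Traps]\label{l:trap}
Let $I$ be an open interval with closure in $(\gamma_c,1)$, and let $0<T\le1$. There are balls $\mathcal O_1\subset\mathbb B$ and $\mathcal O_2\subset B(0,2)$, with radii independent of $u$, such that $J=0$ at their centres and the following holds for $(b,y)\in\mathcal O_1\times\mathcal O_2$. We have $\gamma\in I$, and $y$ is at distance more than $1$ from $-\R_+u$. Moreover:
\begin{enumerate}
\item[(a)] if $\lambda_-<\lambda_+^2$ on the closure of $I$, the particle collapses within time $T$;
\item[(b)] if $J\le\lambda_+^j$, the particle completes flights number $0,\dots,j$ between the two balls within time $T$, and flight $j$ has speed at most $C\lambda_+^j$ and duration at least $c(\lambda_-/\lambda_+)^j$.
\end{enumerate}
Here $c$ and $C$ may depend on $I$ and $T$.
\end{lemma}

The proof is in the appendix. At scale $\eps$, the trapped particle stays within $\eps$ of its first collision point. So it is enough that no third centre lies within $3\eps$ of that point.

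\begin{proof}[Proof of Theorem \ref{th:collapse}(i)]
Choose $I$ as in Lemma \ref{l:trap}(a). Positivity follows by taking $T<t|v|/(2\eps)$ and placing a trap on the first half of the initial segment $[x,x+tv]$.

For the lower bound, take $T=1$ and use the coupling of Section \ref{ss:coupling}. Write $\hat x=x_k+\xi_{k+1}u_k$. Let $D_k$ be the event that $c_k$ exists and that:
\begin{itemize}
\item the segment $(x_k,\hat x]$ meets none of the first $k$ scatterers;
\item the point $\hat x$ is at distance more than $10\eps$ from the path up to $x_k$;
\item $t_k+(\xi_{k+1}+\eps)/|v_k|\le t$.
\end{itemize}
This event is independent of $b_{k+1}$, and it implies that step $k+1$ is plain. With conditional probability $c$, we have $b_{k+1}\in\mathcal O_1$. Given $\F_{k+1}$, the unexplored centres are Poisson outside $\mathcal T_{k+1}$, and this tube does not meet $\hat x+\eps\mathcal O_2$. With probability at least $c\mu\eps^d\ge c\eps$, exactly one of them lies in $B(\hat x,3\eps)$, and it lies in $\hat x+\eps\mathcal O_2$. The particle then collapses by time $t$, having met exactly $k+2$ scatterers. These events are disjoint for different $k$. It therefore suffices to show that $\Pb(D_k)\ge c$ for $0\le k\le\delta\min\{L,1/\eps\}$, with $\delta$ small.

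For $k=0$ it is enough that $10\eps<\xi_1<1/2$. Let $k\ge1$. We claim that with probability at least $1/2$, the first two conditions hold, the path up to $\hat x$ has length at most $11(k+1)$, and there are at most $2k$ collisions before $\hat x$. First, $\xi_1+\dots+\xi_{k+1}\le10(k+1)$ with probability at least $9/10$. If $d\ge3$, it remains to exclude returns of range $10\eps$, which have probability at most $C\delta$. If $d=2$, Proposition \ref{p:sigma} and Lemma \ref{l:irr} show that, except with probability $C\delta+CR\varpi$:
\[
\sigma>k,\qquad\mathcal H_k\text{ fails},\qquad\xi_{k+1}\in[0,R]\setminus J_k,\qquad\sum_{j\le k}\one_{\mathcal I_j}\le k/R .
\]
The steps that are not plain then add at most $k$ to the length and to the number of collisions. This proves the claim. On its event,
\[
|v|\big(t_k+(\xi_{k+1}+\eps)/|v_k|\big)\le12(k+1)r^{-2k}\le e^{L/2}\le t|v|,
\]
because $1\le k\le\delta L$. So $D_k$ holds.
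\end{proof}

\begin{proof}[Proof of Theorem \ref{th:collapse}(ii)]
In this proof the constants may depend on everything except $w$. We may assume $p<\infty$ and, after restricting $f_0$, that it is carried by a compact subset of $\{v\ne0\}$. Let $\eta=2-d/p>0$. If $f_\eps(t)\in L^p_{\rm loc}$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
f_\eps(t)(\{|v|\le w\})\le Cw^{d-2+\eta}.
\end{equation}
Choose $I$ so close to $\gamma_c$ that $\lambda_-/\lambda_+\ge\lambda_+^{\eta/2}$ on $I$. Choose $T$ smaller than $t|v|/\eps$ on the support of $f_0$. Consider the configurations in which the first scatterer, with parameters $(s,b)$, forms a trap with a second one, at relative position $\eps y$, and no third centre is within $3\eps$. The law of $(s,b,y)$ on this event has a density bounded below on $(0,t|v|)\times\mathcal O_1\times\mathcal O_2$.

The quantity $J$ is at most the distance from $y$ to the plane spanned by $u$ and $\omega$. So for small $w$, the pairs $(b,y)$ with $J\le w$ have measure at least $cw^{d-2}$. For such a pair, let $j$ be the largest integer with $\lambda_+^j\ge w$. By Lemma \ref{l:trap}(b), flight $j$ has speed at most $Cw$ and duration at least $cw^{\eta/2}$. It contains the time $t$ when $s$ lies in an interval of length at least $cw^{\eta/2}$. Thus $f_\eps(t)(\{|v|\le Cw\})\ge cw^{d-2+\eta/2}$, which contradicts \eqref{eq:holder} as $w\to0$.
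\end{proof}

\subsection{The lower bounds}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Comparing masses gives $\|f_\eps(t)-f(t)\|\ge\int\Pb(t_*\le t)\dd f_0$. If $t|v|\ge1$, we apply Theorem \ref{th:collapse}(i). Otherwise $L\le2$, and we use $\Pb(t_*=0)\ge c\eps$. This proves \eqref{eq:main}. In the final equivalence, sufficiency follows by dominated convergence. Necessity follows by restricting the lower bound to a set $\{|v|\ge a\}$ of positive measure.

For \eqref{eq:sharp}, it remains to show that the error is at least $c\eps\Lambda$ at time $t=1/|v|$ when $d=2$. Let $E$ be the event that the velocity belongs to the punctured circle $\{v\zeta(\phi):|\phi|<\pi/2\}$. For the flight, $E$ is almost surely the event of exactly one collision. Indeed, after two or more collisions the velocity has a continuous conditional law on a smaller circle.

A path with one collision consists of two segments, of lengths $s\in(0,1)$ and $s'=\rho(b)(1-s)$. Let $T_1$ and $T_2$ be their $\eps$-neighbourhoods. Then
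\[
f_\eps(t)(E)-f(t)(E)\ge\int_0^1\!\!\int_{\mathbb B}\big(e^{-\mu|T_1\cup T_2|}-e^{-s-s'}\big)\dd b\dd s .
\]
Here $\mu=1/(2\eps)$, so $\mu|T_1\cup T_2|=s+s'+\pi\eps-\mu|T_1\cap T_2|$. The two segments form an angle at most $C|b|$. They are therefore within $\eps/2$ of each other over a length $\min\{s,s',c\eps/|b|\}$, and $\mu|T_1\cap T_2|$ is at least half of this length. Using $e^a\ge1+a$, the integral is at least
\[
c\int_{\mathbb B}\min\{1,\eps/|b|\}\dd b-\pi\eps\ge c\eps\Lambda .
\]
This proves \eqref{eq:sharp}.

Finally, consider the convention of \cite{DN}. The last bound holds for $\widetilde f_\eps\ge f_\eps$. Moreover, $f(t)$ gives mass $e^{-t|v|}$ to the initial velocity $v$, while $\widetilde f_\eps(t)$ gives it at least $e^{-t|v|}+\Pb(0<t_*\le t)$. By Theorem \ref{th:collapse}(i), \eqref{eq:sharp} holds for $\widetilde f_\eps$ as well.
\end{proof}

\section{Conclusion}

The inelastic linear Boltzmann equation describes the inelastic Lorentz gas, for all initial data, until the time scale $e^{c/\eps}$ on which the particle dynamics itself breaks down by collapse. In the plane, recollisions cause an additional error of order $\eps|\log\eps|$, which does not grow with time. We have not addressed convergence in $L^p$ for $1<p\le d/2$, nor the behaviour at later times of a dynamics continued through the collapse.

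\appendix

\section{Proofs of the geometrical lemmas}

\subsection{Expansion along recollisions}

\begin{proof}[Proof of Lemma \ref{l:expand}]
We follow the trajectory that is reflected on the prescribed discs and ignores the others. Let $\theta_m$ be its angle after the reflection on $c_{i_m}$, and $e_m$ the corresponding unit vector. Let $w_m$ and $w_m^+=w_m/\rho(w_m)$ be the signed impact parameters of the incoming and outgoing lines, so that $w_0=\sin\phi$. Then
\[
\theta_m=\theta_{m-1}+\pi-\arcsin w_m-\arcsin w_m^+,\qquad
w_{m+1}=w_m^++\eps^{-1}e_m\wedge(c_{i_m}-c_{i_{m+1}}),
\]
where $\theta_{-1}$ is constant, and $0<\dd w_m^+/\dd w_m=r^2/\rho^3\le1/r$. Primes denote derivatives in $\phi$. We prove the statement by induction, together with
\[
|\theta_m'|\ge1,\qquad|(w_m^+)'|\le\tfrac2r|\theta_m'| .
\]
All this is clear for $m=0$.

Take an interval at stage $m$. To hit the next disc, $e_m$ must make an angle less than $\pi/4$ with $x_{i_{m+1}}-x_{i_m}$. Since $\theta_m$ is monotone and varies by at most $5\pi/2$, this selects at most two subintervals. On them, $|e_m\cdot(c_{i_m}-c_{i_{m+1}})|\ge\eps(\ell_{m+1}/\sqrt2-2)$. Only $c_k$ depends on $\phi$, and $|c_k'|=\eps$. As $\ell_{m+1}\ge25/r$, we get
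\[
|w_{m+1}'|\ge\Big(\frac{\ell_{m+1}}{\sqrt2}-3-\frac2r\Big)|\theta_m'|\ge\frac{\ell_{m+1}}2|\theta_m'| .
\]
So $w_{m+1}$ is strictly monotone on each subinterval. The condition $|w_{m+1}|<1$ selects an interval, and tangencies occur only at its ends. On this interval,
\[
|\theta_{m+1}'|\ge|w_{m+1}'|-|\theta_m'|\ge\tfrac12|w_{m+1}'|\ge\tfrac14\ell_{m+1}|\theta_m'| .
\]
This also gives $|(w_{m+1}^+)'|\le\frac2r|\theta_{m+1}'|$. Finally, $\theta_m$ varies by at most $\pi/2$ and the deflection by at most $2\pi$, so $\theta_{m+1}$ varies by at most $5\pi/2$.
\end{proof}

\subsection{Dynamics in a trap}

\begin{proof}[Proof of Lemma \ref{l:trap}]
Just after a collision, let $n$ be the vector from the centre just hit to the particle, and $n'$ the vector from the other centre to the particle. Put
\[
a=v\cdot n,\qquad q=-v\cdot n',\qquad\ell=\tfrac12(|n'|^2-1),\qquad\vartheta=\ell|v|^2/q^2 .
\]
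Then $n\cdot n'=\ell-\gamma$. Since $|n'|\le3$, we have $\ell\le9\vartheta$. The constants below depend on $I$.

\emph{One flight.} Assume that $\ell>0$, $q>0$, $r/3<a/q<\sqrt r$, and that $\vartheta$ is small. The other ball is hit at the first root $s$ of $\ell-qs+|v|^2s^2/2$. The normal speed there is $\tilde q=q\sqrt{1-2\vartheta}$, and
\[
s=\frac{2\ell}{q+\tilde q}=\frac\ell q\big(1+O(\vartheta)\big).
\]
After this collision the variables become
\[
a^*=r\tilde q,\qquad\ell^*=as+\tfrac12|v|^2s^2,\qquad q^*=(1+r)(\gamma-\ell^*)\tilde q-a-|v|^2s .
\]
Hence $q^*/q=(1+r)\gamma-a/q+O(\vartheta)$ lies in $(\sqrt r+c,2)$, and again $r/3<a^*/q^*<\sqrt r$. Using $\lambda_++\lambda_-=(1+r)\gamma$ and $\lambda_+\lambda_-=r$, we also find
\[
\lambda_+q^*-a^*=\lambda_+(\lambda_+q-a)\big(1+O(\vartheta)\big),\qquad\ell^*a^*=r\,\ell a\,\big(1+O(\vartheta)\big),
\]
where $\lambda_+q-a\asymp a\asymp q$.

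\emph{Iteration.} Index the variables by the number of the flight, and suppose $q_0\asymp1$. As long as $\vartheta_0+\dots+\vartheta_{i-1}$ is below a small constant, these relations give
\[
q_i\asymp\lambda_+^i,\qquad\ell_i\asymp\ell_0\lambda_-^i,\qquad\vartheta_i\le C\ell_0|v_i|^2(\lambda_-/\lambda_+^2)^i .
\]
In case (a), $|v_i|\le1$ gives a geometric bound on $\vartheta_i$. In case (b), note that $|v\wedge n\wedge n'|=J$ is preserved by free motion and by collisions. Since $|n\wedge n'|\ge c$, we have $|v_i|\le C(a_i+q_i+J)\le C\lambda_+^i$ for $i\le j$. Thus $\vartheta_i\le C\ell_0\lambda_-^i$.

If $\ell_0$ is small, the induction therefore continues for all $i$ in case (a), and for $i\le j$ in case (b). Flight $i$ lasts $s_i\asymp\ell_0(\lambda_-/\lambda_+)^i$. These durations sum to at most $T$ when $\ell_0$ is small enough.

\emph{Entering the trap.} Take $\gamma_0\in I$ and unit vectors $n,m$ with $n\cdot m=-\gamma_0$ and $u=-(n+m)/|n+m|$. Then $u\cdot n=u\cdot m=-\beta$, where $\beta=\sqrt{(1-\gamma_0)/2}$. Choose $\omega=n$ and $y=-(1+\eta)m$, with $\eta>0$ small. We have $J=0$, and $y$ is at distance $1+\eta$ from $-\R_+u$. After the first collision,
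\[
a_0=r\beta,\qquad q_0=(1+\eta)\big(1+(1+r)\gamma_0\big)\beta,\qquad\ell_0=\eta+\eta^2/2 .
\]
For small $\eta$ we have $\gamma\in I$ and $r/3<a_0/q_0<r$, and $\ell_0$ is as small as required. These strict inequalities persist, with $\ell_0\asymp\eta$, in a neighbourhood of this pair $(b,y)$. By invariance under isometries, the size of the neighbourhood does not depend on $u$.
\end{proof}

\end{document}
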